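\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\red}{\mathrm{red}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\spec}{Spec}

\title{Families of $m$-jet spaces: flatness and equisingularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W\to S$ be a one-parameter deformation of a complex variety $V$, and let $W(S)_m$ be its relative space of $m$-jets. In Section 3 we prove that $(W(S)_m)_{\red}$ is flat over $S$ for all $m$ whenever the derivative of the equations with respect to the parameter is integral over their Tjurina module. This covers every $\mu$-constant deformation of an isolated hypersurface singularity, with no hypothesis on Newton polyhedra or resolutions. For plane curves and semi-quasi-homogeneous singularities we also prove a converse: flatness holds for all $m$ exactly when $V$ is log canonical or the deformation is $\mu$-constant.

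In Section 4 we give a necessary and sufficient condition for Newton non-degenerate families, and we show on Fermat hypersurfaces that the passage to reduced spaces cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be an algebraic variety in characteristic zero or a complex analytic space. Its spaces of $m$-jets $V_m$ and its space of arcs $V_\infty$ entered singularity theory with the work of Nash \cite{Nas95}, and they are now known to compute log canonical thresholds and discrepancies (see \cite{Mus02}, \cite{ELM04}). A deformation $W\to S$ of $V$ gives a family $W(S)_m\to S$ with special fibre $V_m$. For which deformations is this family flat?

Leyton-\'Alvarez raised this question in \cite[\S3.1]{Ley14} and treated two cases for all $m$. One is an arbitrary deformation of a log canonical isolated complete intersection singularity. The other is a deformation of a Pham--Brieskorn polynomial $x_1^{a_1}+\dots+x_n^{a_n}$ inside the integral closure of $(x_1^{a_1},\dots,x_n^{a_n})$. He asked whether the second result extends to all $\mu$-constant deformations of a Newton non-degenerate polynomial.

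Later work concerns the reduced spaces $(W(S)_m)_{\red}$. Their flatness was proved in \cite{Ley18} for hypersurfaces with a simultaneous embedded resolution. Leyton-\'Alvarez, Mourtada and Spivakovsky \cite{LMS22} constructed such a resolution for $\mu$-constant deformations \emph{all of whose fibres} are Newton non-degenerate. To our knowledge these are the best earlier results.

In Section \ref{ss:lift} we prove flatness of the reduced spaces in any codimension, under a condition of integral dependence (Theorem \ref{th:main}). The condition holds for families with a simultaneous embedded resolution. It also holds for \emph{every} $\mu$-constant deformation of an isolated hypersurface singularity. Thus the question of \cite{Ley14} has a positive answer for reduced spaces, and non-degeneracy is not needed on any fibre. The proof lets the parameter depend non-holomorphically on the variable of the jet and compensates by solving a $\db$-equation.

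Section \ref{ss:conv} contains the converse. If a plane curve singularity or a semi-quasi-homogeneous singularity is not log canonical, then only its $\mu$-constant deformations give flat families for all $m$ (Theorem \ref{th:conv}). In particular, when $\sum 1/a_i<1$, the hypothesis made in \cite{Ley14} on Pham--Brieskorn polynomials is necessary up to a change of coordinates.

Section \ref{s:ex} marks the limits of these statements. For Newton non-degenerate families, $\mu$-constant or not, we characterize flatness by the Newton polyhedra (Theorem \ref{th:newton}). This shows that Theorem \ref{th:conv} does not extend to all surfaces. For an arbitrary isolated hypersurface singularity we obtain a sufficient condition and a necessary one (Proposition \ref{pr:mult}), but no characterization. Finally, Theorem \ref{th:fermat} shows that if nilpotents are kept, the question of \cite{Ley14} has a negative answer, already for Fermat polynomials.

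Section \ref{s:pre} collects the notation and the known results that we use.

\section{Preliminaries and reminders}\label{s:pre}

\subsection{Relative spaces of $m$-jets}
Let $B\subset\CC^n$ be open, let $S\subset\CC$ be a disc centred at $0$, and let $F:B\times S\to\CC^p$ be holomorphic. Denote by $W$ the complex subspace $F=0$ and by $W_s$ its fibres. Put $V=W_0$, $f_s=F(\cdot,s)$ and $f=f_0$. Let $J_m$ be the vector space of polynomial maps $j:\CC\to\CC^n$ of degree at most $m$. When $j(0)\in B$, set
\[
F^{[m]}(j,s)=F(j(t),s)\bmod t^{m+1}\ \in\ \CC^{p(m+1)}.
\]
The space $W(S)_m$ is defined by $F^{[m]}=0$, and its fibre over $s$ is $(W_s)_m$. Codimensions of sets of jets are taken in $J_m$. We use the same notation for schemes over $S=\spec\KK[[s]]$, where $m=\infty$ is also allowed.

\begin{definition}
We say that $W$ \emph{lifts $m$-jets} if $V_m$ lies in the closure of $W(S)_m\setminus V_m$.
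\end{definition}

This means that no irreducible component of $W(S)_m$ is contained in $V_m$. Since $S$ is regular of dimension one, it is equivalent to the flatness of $(W(S)_m)_{\red}\to S$ along $V_m$.

\begin{lemma}\label{le:dim}
Suppose that $W$ lifts $m$-jets and that $V_m$ has codimension at most $a$ at $j$. Let $N$ be a neighbourhood of $j$. For all small $s$, some irreducible component of $(W_s)_m$ meets $N$ and has codimension at most $a$. If $W_s$ is a hypersurface with isolated singularities and $a\le m$, this component consists of jets centred at one singular point.
\end{lemma}

\begin{proof}
Take a local component of $V_m$ at $j$ of codimension at most $a$, and a local component of $W(S)_m$ containing it. On the latter, the function $s$ is non-constant, hence open, and its fibres all have the same dimension. For the last assertion, note that $(W_s)_m$ has codimension $m+1$ over the smooth locus of $W_s$.
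\end{proof}

\subsection{Integral dependence}
The \emph{Tjurina module} $\mathcal M_F\subset\OO^p_{B\times S}$ is generated by $\partial_{x_1}F,\dots,\partial_{x_n}F$ and $(F_1,\dots,F_p)\OO^p$. Consider the following condition.
\begin{itemize}
\item[$(\star)$] Near each point of $V$ there is a constant $L>0$ such that, at every point $(x,s)$, the linear equation
\[
\partial_sF+(\partial_xF)\,\xi+QF=0
\]
has a solution $\xi\in\CC^n$, $Q\in\CC^{p\times p}$ with $|\xi|\le L$ and $\|Q\|\le L$.
\end{itemize}
No continuity of $\xi$ or $Q$ is required. By \cite[Proposition 1.11]{Gaf92} and linear duality, $(\star)$ says that $\partial_sF$ is integral over $\mathcal M_F$ along $V$.

Suppose that $p=1$ and that $0\in V$ is the only critical point of $f$ in the closure of a ball $B$, near which $F$ is defined. We call $W$ \emph{$\mu$-constant} if for all small $s$ the fibre $W_s$ has a singular point with Milnor number $\mu(f)$. This point is then the only critical point of $f_s$ and depends holomorphically on $s$, so a translation moves it to the origin. In this situation $\partial_sF$ is integral over $(\partial_{x_1}F,\dots,\partial_{x_n}F)$, by the theorem of L\^e--Saito and Teissier (see \cite{LS73}, \cite[Theorem 1.1]{Gre86}). Hence $(\star)$ holds.

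\subsection{Valuations and integrability}
A \emph{divisorial valuation at} $z\in\CC^n$ is $\nu=q\ord_E$, where $q\ge1$ is an integer and $E$ is a prime divisor over $z$ on a smooth birational model $Y$. Its log discrepancy is $A(\nu)=q(1+\ord_EK_{Y/\CC^n})$. A \emph{cylinder} is the set of arcs above a constructible set of jets, and it has the codimension of that set. The first two facts below are proved in \cite{ELM04} and \cite{dFEI08}. The third follows from the change of variables formula at a general point of $E$.
\begin{enumerate}[(V1)]
\item For each $\nu$ there is an irreducible closed cylinder of codimension $A(\nu)$ on which the minimal order of any germ $g$ is $\nu(g)$.
\item On any irreducible closed cylinder $C$ of arcs centred at $z$, the minimal order is a divisorial valuation $\nu$ with $A(\nu)\le\codim C$.
\item If $k,c>0$ and $|g|^{2/k}|f|^{-2c}$ is integrable near $z$, then $A(\nu)+\nu(g)/k>c\,\nu(f)$ for every divisorial valuation $\nu$ at $z$.
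\end{enumerate}
The multiplier ideal $\JJ(f^c)$ consists of the germs $g$ for which $|g|^2|f|^{-2c}$ is locally integrable. We shall use the extension theorem of Ohsawa--Takegoshi \cite{OT87} ($k=1$) and Berndtsson--P\u aun \cite{BP10} (any $k$; see also \cite{GZ15}).

\begin{theorem}\label{th:OT}
Let $k\ge1$ be an integer and let $\varphi$ be plurisubharmonic on a ball in $\CC^{n+1}$ centred at $0$. Every holomorphic function $g$ on the slice $s=0$ with $\int|g|^{2/k}e^{-\varphi}<\infty$ extends to a holomorphic function $G$ on the ball with $\int|G|^{2/k}e^{-\varphi}<\infty$.
\end{theorem}

\subsection{An intersection lemma}
Let $C$ be an irreducible closed analytic subset of codimension $c$ in an open set $\Omega\subset\CC^N$. Let $P\subset\Omega$ be a closed ball in a complex affine subspace of dimension $c$. Assume that $P$ meets $C$ only at its centre, that $C$ is smooth there, and that the intersection is transverse. Let $E\subset\CC^l$ be a compact convex set containing $0$.

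\begin{lemma}\label{le:deg}
Let $\Phi:[0,1]\times P\times E\to E$ and $G:[0,1]\times P\times E\to\Omega$ be continuous, with $G(0,j,y)=j$. Call $(\lambda,j,y)$ a solution if $\Phi(\lambda,j,y)=y$ and $G(\lambda,j,y)\in C$. Then there is a solution with $\lambda=1$ or $j\in\partial P$.
\end{lemma}

\begin{proof}
Suppose that no solution has $j\in\partial P$. Let $E'$ be a closed ball containing $E$ in its interior, and extend $\Phi$ and $G$ by means of a retraction $E'\to E$. The maps
\[
\Theta_\lambda:P\times E'\to\Omega\times\CC^l,\qquad
(j,y)\mapsto\bigl(G(\lambda,j,y),\,y-\Phi(\lambda,j,y)\bigr)
\]
send the boundary of the cell $P\times E'$ into the complement of $C\times\{0\}$. This analytic set has a fundamental class in Borel--Moore homology. Its intersection number with $\Theta_\lambda$ is therefore defined and independent of $\lambda$. The homotopy $(j,y-\tau\Phi(0,j,y))$, $0\le\tau\le1$, joins $\Theta_0$ to the inclusion and keeps the boundary off $C\times\{0\}$. So the number is $1$, and the image of $\Theta_1$ meets $C\times\{0\}$.
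\end{proof}

\section{Families of $m$-jet spaces}

\subsection{The lifting theorem}\label{ss:lift}
Our main result places no restriction on the codimension of $V$ or on its singular locus.

\begin{theorem}\label{th:main}
If $(\star)$ holds, then $(W(S)_m)_{\red}\to S$ is flat along $V_m$ for every $m\ge0$.
\end{theorem}

For an isolated complete intersection singularity $f:(\CC^n,z)\to(\CC^p,0)$, let $e(f,z)$ be the Buchsbaum--Rim multiplicity of its Tjurina module in $\OO_{\CC^n,z}^p$. When $p=1$ this is the Milnor number.

\begin{corollary}\label{co:cases}
The deformation $W$ lifts $m$-jets for all $m$ in each of the following cases.
\begin{enumerate}[\rm(a)]
\item It is a $\mu$-constant deformation of an isolated hypersurface singularity.
\item There is a proper modification $\pi:Y\to B\times S$ such that, near each point over $s=0$, the space $Y$ has coordinates $(y,s)$ in which the ideal $(F\circ\pi)$ is generated by a monomial in $y$.
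\item It is a deformation of an isolated complete intersection germ, and $\sum_{z\in\operatorname{Sing}W_s}e(f_s,z)$ does not depend on $s$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check $(\star)$. Case (a) was recalled above.

In case (b), the components of $\partial_s(F\circ\pi)$ belong to the ideal $(F\circ\pi)$. The chain rule gives, locally on $Y$, a holomorphic solution of the equation in $(\star)$ with $\xi=\partial_s(x\circ\pi)$. Since $\pi$ is proper and surjective, $(\star)$ follows.

In case (c), shrink the representative and principalize the ideal of $W$. By generic smoothness, the principalization has the form described in (b) over every small $s\ne0$. So $\partial_sF$ is integral over $\mathcal M_F$ on those fibres. The support of $\OO^p/\mathcal M_F$ is finite over $S$, and the total Buchsbaum--Rim multiplicity of the fibres is constant. Under these hypotheses, integral dependence on the general fibre implies integral dependence on the total space \cite[Theorem 1.8]{GK99}.
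\end{proof}

\begin{corollary}\label{co:K}
Let $\KK$ be a field of characteristic zero, $S=\spec\KK[[s]]$, and $F\in\KK[[s]][x_1,\dots,x_n]$ with $F(0,s)=0$. Suppose that $0$ is the only singular point of $V$, and that the special and generic fibres have the same Milnor number $\mu$ at $0$. Then $(W(S)_m)_{\red}$ is flat over $S$ for $0\le m\le\infty$.
\end{corollary}

\begin{proof}
Let $\Sigma$ be the reduced $\mathbb Q$-scheme of polynomials of degree at most $\deg_xF$ that vanish at $0$ and have Milnor number $\mu$ there. In the universal hypersurface over $\Sigma$, let $U$ be the union of the zero section and the relative smooth locus. It is open, because a critical point splitting off from $0$ would lower the Milnor number.

Fix $m<\infty$. By Corollary \ref{co:cases}(a), the morphism $U(\Sigma)_m\to\Sigma$ is open after base change to any smooth complex curve. It is then open after base change to any $\CC$-scheme of finite type, since a constructible set that is not open remains non-open on a suitable curve. Universal openness can be tested on such base changes and descends from $\CC$ to $\mathbb Q$ \cite[8.10.2, 2.6.4]{EGA}. So $U(\Sigma)_m\to\Sigma$ is universally open.

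Its pull-back by $F:S\to\Sigma$ is an open neighbourhood of $V_m$ in $W(S)_m$, which proves the claim for finite $m$. The ring of $(W(S)_\infty)_{\red}$ is a direct limit of the flat rings just obtained.
\end{proof}

\begin{remark}
If $f$ has multiplicity $d>n$, then $V_{d-1}$ contains all jets centred at $0$, a set of codimension $n\le d-1$. Corollary \ref{co:cases}(a) and Lemma \ref{le:dim} therefore show that $\mu$-constant deformations of $f$ are equimultiple. Fern\'andez de Bobadilla and Pe\l ka \cite{FP24} proved this for all multiplicities, using Floer homology.
\end{remark}

\begin{remark}
In case (c) one cannot replace $e$ by the Milnor number. The curves $y^2-x^3-sz=z^2-x^5y=0$ form Teissier's degeneration of a plane branch to its monomial curve. They all have semigroup $\langle4,6,13\rangle$, hence the same Milnor number. But $\dim V_1=3$, while $\dim(W_s)_1=2$ for $s\neq0$.
\end{remark}

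We turn to the proof of Theorem \ref{th:main}. The vectors $\xi$ in $(\star)$ play the role of Kuo's vector field in equisingularity theory. We do not integrate them, but use them as the right-hand side of a Cauchy--Riemann equation. The idea of solving such an equation by a fixed point argument is borrowed from Chirka's proof of the extension theorem for holomorphic motions \cite{Chi04}.

We may assume that $Q=0$ in $(\star)$. Indeed, replace $F$ by $MF(x,s)$, where $M$ is a new matrix variable near the identity. The bounded tangent vector $(\xi,MQ)$ solves the new equation with no matrix term. The new jet spaces are the products of the old ones with a fixed manifold.

Let $j_0$ be a smooth point of $(V_m)_{\red}$. After translating and shrinking $S$, we may assume that $j_0(0)=0$ and that $(\star)$ holds, with one constant $L$, near $K=\{|x|\le2r\}\times\overline S$. Put $\Omega=\{j\in J_m:|j(0)|<2r\}$, and let $C$ be the irreducible component of $V_m\cap\Omega$ through $j_0$. Let $P$ be a small ball transverse to $C$ at $j_0$, as in Lemma \ref{le:deg}. We take it so small that $P\cap V_m=\{j_0\}$ and that, for some $\rho>0$, we have $|j(t)|<r$ for $j\in P$ and $|t|\le\rho$.

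The analytic part of the proof is contained in the next statement.

\begin{proposition}\label{pr:key}
There is $s_0>0$ with the following property. For $|s|<s_0$ and $\eta>0$ there exist $E$, $\Phi$ and $G$ as in Lemma \ref{le:deg} such that every solution $(\lambda,j,y)$ satisfies $|F^{[m]}(j,\lambda s)|<\eta$.
\end{proposition}

We deduce the theorem before proving the proposition.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $s\ne0$ so small that $|s|<s_0$ and that $F^{[m]}(j,\lambda s)\ne0$ for all $j\in\partial P$ and $\lambda\in[0,1]$. Suppose that $P$ does not meet $(W_s)_m$. Then $|F^{[m]}(j,\lambda s)|$ has a lower bound $\eta>0$ on the compact set $([0,1]\times\partial P)\cup(\{1\}\times P)$. For this $\eta$, Proposition \ref{pr:key} contradicts Lemma \ref{le:deg}.

Thus $P$ meets $(W_s)_m$ for all small $s$. The ball $P$ is arbitrarily small and the points $j_0$ are dense in $V_m$, so $W$ lifts $m$-jets.
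\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
Write $\db=\partial/\partial\bar t$. For a smooth map $g$ with compact support, the Cauchy transform
\[
Tg(t)=\frac1\pi\iint\frac{g(\zeta)}{t-\zeta}\,dA(\zeta)
\]
is smooth and satisfies $\db Tg=g$. Fix a smooth function $\chi:\CC\to[0,1]$ equal to $0$ for $|t|\le1/2$ and to $1$ for $|t|\ge1$. The number
\[
\kappa=\sup_t\frac1\pi\iint\frac{|\db\chi(\zeta)|}{|t-\zeta|}\,dA(\zeta)
\]
is finite, and \emph{it is unchanged when $\chi(t)$ is replaced by $\chi(t/\varepsilon)$}. Choose $s_0$ smaller than the radius of $S$, with $\kappa Ls_0<r$. Fix $|s|<s_0$. Let $0<\varepsilon<\min(1,\rho/2)$ and $\delta=\varepsilon^{m+1}$. The constants implied by $O(\cdot)$ below do not depend on $\varepsilon$, $\lambda$, $j$ or $y$.

\smallskip\noindent\emph{Step 1: the maps $u$ and $\sigma$.}
A solution of $(\star)$ at one point is an approximate solution nearby. A partition of unity therefore gives a continuous map $\xi:K\to\CC^n$ with
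\begin{equation}\label{eq:xi}
|\xi|\le L,\qquad|\partial_sF+(\partial_xF)\,\xi|\le\delta .
\end{equation}
Let $\Delta=\{|t|\le\varepsilon\}$. For $\lambda\in[0,1]$, $j\in P$ and a smooth map $Y:\CC\to\CC^n$ with $|Y|\le L$ on $\Delta$, put
\[
\sigma(t)=\lambda s\,\chi(t/\varepsilon),\qquad u=j+T(Y\db\sigma).
\]
Then $|u-j|\le\kappa L|s|<r$, so $(u,\sigma)$ maps $\{|t|\le\rho\}$ into $K$. The function $\db\sigma$ is supported in $\varepsilon/2\le|t|\le\varepsilon$, and $\iint|\db\sigma|\,dA=O(\varepsilon)$. Hence $u$ is holomorphic near $0$, and
\begin{equation}\label{eq:out}
|u-j|=O(\varepsilon)\quad\text{on }|t|=\rho .
\end{equation}
For fixed $\varepsilon$, all these maps $(u,\sigma)$ form an equicontinuous family on $\Delta$. Indeed $Y\db\sigma$ is uniformly bounded, and translation of the kernel $1/t$ is continuous in $L^1_{\mathrm{loc}}$.

\smallskip\noindent\emph{Step 2: the maps $\Phi$ and $G$.}
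By equicontinuity, we can choose a finite smooth partition of unity $(\theta_\alpha)$ on $\Delta$ and points $t_\alpha\in\Delta$ such that, for all $(u,\sigma)$ as above,
\[
|\xi(u(t),\sigma(t))-\xi(u(t_\alpha),\sigma(t_\alpha))|\le\delta
\quad\text{for }t\in\Delta\cap\operatorname{supp}\theta_\alpha .
\]
Let $E$ be the set of tuples $y=(y_\alpha)$ with $y_\alpha\in\CC^n$ and $|y_\alpha|\le L$. Take $Y=\sum\theta_\alpha y_\alpha$ in Step 1, and define
\[
\Phi(\lambda,j,y)=\bigl(\xi(u(t_\alpha),\sigma(t_\alpha))\bigr)_\alpha,\qquad
G(\lambda,j,y)=\text{the $m$-jet of $u$ at }0 .
\]
These maps are continuous, with values in $E$ and $\Omega$, and $G(0,j,y)=j$.

\smallskip\noindent\emph{Step 3: the estimate.}
Let $(\lambda,j,y)$ be a solution and put $H(t)=F(u(t),\sigma(t))$. Since $\Phi(\lambda,j,y)=y$, we have $|Y-\xi(u,\sigma)|\le\delta$ on $\Delta$. As $F$ is holomorphic, \eqref{eq:xi} gives
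\[
\db H=\bigl((\partial_xF)\,Y+\partial_sF\bigr)\,\db\sigma,\qquad
|\db H|=O(\delta)\,|\db\sigma| .
\]
Near $0$ we have $H=f(u)$. This is holomorphic and divisible by $t^{m+1}$, because $G(\lambda,j,y)\in C\subset V_m$. So $H/t^{k+1}$ is smooth for $0\le k\le m$, and Stokes' formula yields
\[
\frac1{2\pi i}\oint_{|t|=\rho}\frac{H}{t^{k+1}}\,dt
=\frac1\pi\iint_{|t|\le\rho}\frac{\db H}{t^{k+1}}\,dA
=O(\delta\varepsilon^{-k})=O(\varepsilon).
\]
On $|t|=\rho$ we have $\sigma=\lambda s$. By \eqref{eq:out}, the left-hand side differs by $O(\varepsilon)$ from the coefficient of $t^k$ in $F(j(t),\lambda s)$. Therefore $F^{[m]}(j,\lambda s)=O(\varepsilon)$, and it suffices to take $\varepsilon$ small.
\end{proof}

\subsection{The converse}\label{ss:conv}
Here $n\ge2$, $p=1$, the germ $V$ has an isolated singularity at $0$, and $W$ is any deformation of it. We call $V$ \emph{log canonical} if the pair $(\CC^n,V)$ is. For $n=2$ this means that $V$ is a node.

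Recall that $f$ is \emph{semi-quasi-homogeneous of type} $(d;w)$, with $w\in\ZZ^n_{>0}$, if its part of lowest $w$-weight has weight $d$ and has an isolated critical point. Such an $f$ has Milnor number $\prod(d/w_i-1)$, and it is log canonical exactly when $|w|:=\sum w_i\ge d$.

\begin{theorem}\label{th:conv}
Suppose that $n=2$ or that $f$ is semi-quasi-homogeneous. Then $W$ lifts $m$-jets for all $m$ if and only if $V$ is log canonical or $W$ is $\mu$-constant.
\end{theorem}

The theorem rests on two propositions. The first needs only one value of $m$. The second applies to every isolated hypersurface singularity.

\begin{proposition}\label{pr:qh}
Let $f$ be semi-quasi-homogeneous of type $(d;w)$ with $|w|<d$, and suppose that $W$ lifts $(d-1)$-jets. After a change of coordinates $x\mapsto X(x,s)$ with $X(x,0)=x$, no $f_s$ contains a monomial of weight less than $d$.
\end{proposition}

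For a Pham--Brieskorn polynomial, the conclusion says that the deformation lies in the integral closure of $(x_1^{a_1},\dots,x_n^{a_n})$.

\begin{proposition}\label{pr:mult}
Suppose that $W$ lifts $m$-jets for all $m$, and let $0<c<1$. For almost every $s$ in a small disc independent of $c$,
\[
\sum_{z\in\operatorname{Sing}W_s}\dim\OO_z/\JJ(f_s^c)=\dim\OO_0/\JJ(f^c).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:conv}]
If $V$ is log canonical, then $V_m$ has codimension $m+1$ by \cite{Mus02}. So $W(S)_m$ is a flat family of complete intersections along $V_m$, as observed in \cite{Ley14}. The $\mu$-constant case is Corollary \ref{co:cases}(a).

Conversely, suppose that $W$ lifts all jets and that $V$ is not log canonical. If $f$ is semi-quasi-homogeneous, then by Proposition \ref{pr:qh} so is $f_s$ for small $s$, with the same type. Hence $W$ is $\mu$-constant.

Now let $n=2$. The spectrum of a plane curve singularity consists of $\mu$ rational numbers $\alpha\in(0,2)$, symmetric about $1$, and the $e^{2\pi i\alpha}$ are the eigenvalues of the monodromy. For $c<1$, exactly $\dim\OO/\JJ(f^c)$ of the numbers $\alpha$ are at most $c$ (see \cite{Bud03}). The sum of the eigenvalues is $1$, by A'Campo's theorem \cite{AC73}, which we use in the manner of L\^e \cite{Le73}.

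Apply Proposition \ref{pr:mult} to all rational $c$. For almost every $s$, the spectrum of $V$ and the union of the spectra of the singular points $z_1,\dots,z_b$ of $W_s$ then differ only in the multiplicity of $1$. Comparing the sums of the eigenvalues gives
\[
\sum_{i=1}^b\mu(f_s,z_i)-\mu(f)=b-1 .
\]
The left-hand side is at most $0$, so $b\le1$. If $b=0$, then $\mu(f)=1$ and $V$ is a node, which we excluded. So $b=1$ and $\mu(f_s,z_1)=\mu(f)$. By semicontinuity this extends from almost all to all small $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:qh}]
Choose an integer $k>\max w_i$ and define $c_i<1$ by
\[
c_id=|w|+(w_i-\tfrac12)/k .
\]
The function $|x_i|^{2/k}|f|^{-2c_i}$ is integrable near $0$. To see this, cut a neighbourhood of $0$ into weighted shells of radii $\tau=2^{-l}$. On a fixed shell, $\tau^{-d}f(\tau^{w_1}x_1,\dots,\tau^{w_n}x_n)$ converges to a function without critical points. Since $c_i<1$, the shell of radius $\tau$ contributes $O(\tau^{2(|w|+w_i/k-c_id)})=O(\tau^{1/k})$.

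By Theorem \ref{th:OT}, $x_i$ extends to a function $X_i(x,s)$ such that $|X_i|^{2/k}|F|^{-2c_i}$ is integrable near $0$. Take $(X,s)$ as coordinates and call them $(x,s)$ again. By Fubini's theorem, for almost every small $s$ all the functions $|x_i|^{2/k}|f_s|^{-2c_i}$ are integrable on a fixed ball.

The linear space $\Lambda=\{j\in J_{d-1}:\ord j_i\ge w_i\text{ for all }i\}$ lies in $V_{d-1}$ and has codimension $|w|\le d-1$. By Lemma \ref{le:dim}, $(W_s)_{d-1}$ has a component $C$ of codimension at most $|w|$, centred at a point near $0$. The valuation $\nu$ given by (V2) satisfies $A(\nu)\le|w|$ and $\nu(f_s)\ge d$. By (V3),
\[
\nu(x_i)>k(c_id-|w|)=w_i-\tfrac12 .
\]
Thus $C\subset\Lambda$, and $C=\Lambda$ by comparing codimensions. In particular $t^d$ divides $f_s(b_1t^{w_1},\dots,b_nt^{w_n})$ for all $b\in\CC^n$. So the coefficients of $f_s$ of weight less than $d$ vanish for almost every $s$, hence identically.
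\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:mult}]
By finite determinacy we may assume that $f$ is a polynomial. Choose a representative in which the singular points of the fibres form a set finite over $S$. Let $\mathcal I$ be the saturation of $\JJ(F^c)$ with respect to $s$. Since $c<1$, the sheaf $\OO/\mathcal I$ is finite over $S$, and it is flat over $s=0$.

Write $\mathcal I_s$ for the ideal induced on the fibre over $s$. Theorem \ref{th:OT} gives $\JJ(f_s^c)\subset\mathcal I_s$ for all $s$. Fubini's theorem, applied to generators, gives equality for almost all $s$. It remains to prove that $\mathcal I_0\subset\JJ(f^c)$.

Suppose that $G\in\mathcal I$ restricts to $g\notin\JJ(f^c)$. Computing $\JJ(f^c)$ on a log resolution, we find a divisorial valuation $\nu$ at $0$ with $A(\nu)+\nu(g)\le c\,\nu(f)$. Put $m=\nu(f)-1$, so that $A(\nu)\le m$ and $\nu(g)\le m$. By (V1), $V_m$ has codimension at most $A(\nu)$ at some jet along which $g$ has order $\nu(g)$. Along nearby jets, $G(\cdot,s)$ has order at most $\nu(g)$.

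For every small $s$, Lemma \ref{le:dim} and (V2) now give a valuation $\nu'$ at a point near $0$ with
\[
A(\nu')\le A(\nu),\qquad\nu'(G(\cdot,s))\le\nu(g),\qquad\nu'(f_s)\ge\nu(f).
\]
By (V3), $G(\cdot,s)\notin\JJ(f_s^c)$. This contradicts the equality $\mathcal I_s=\JJ(f_s^c)$ for almost all $s$.
\end{proof}

\section{Two families of examples}\label{s:ex}

In this section $\KK$ is algebraically closed of characteristic zero, $S=\spec\KK[[s]]$, and $F\in\KK[[s]][x_1,\dots,x_n]$ has special fibre $f\ne0$.

\subsection{The first family: non-degenerate deformations}
For a nonzero polynomial $g$ and $w\in\ZZ^n_{\ge0}$, let $h_g(w)$ be the least $w$-weight of a monomial of $g$, and let $g_w$ be the part of that weight. We call $g$ \emph{non-degenerate} if $g_w=0$ is a smooth, possibly empty, subscheme of the torus for every $w\in\ZZ^n_{\ge0}$. Note that this involves all faces of the Newton polyhedron, compact or not. Put
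\[
\psi_g(v)=\max\{h_g(w)-|w|:\ w\in\ZZ^n,\ 0\le w_i\le v_i\},\qquad v\in\ZZ^n_{\ge0}.
\]
We regard $F$ as a polynomial over $\KK((s))$. Then $0\le\psi_F\le\psi_f$.

\begin{theorem}\label{th:newton}
Let $f$ be non-degenerate. If $\psi_F=\psi_f$, then $(W(S)_m)_{\red}$ is flat over $S$ for all $m$. The converse holds when $F$ is also non-degenerate.
\end{theorem}

\begin{proof}
We work with cylinders of arcs in affine space, each argument taking place at a large finite level. Let $Z_q(g)$ be the cylinder $\ord g\ge q$. Let $O_v$ be the open cylinder given by $\ord x_i\le v_i$ for all $i$, and $\Lambda_v$ the linear one given by $\ord x_i\ge v_i$ for all $i$.

We use the standard partition by the orders of the coordinates. The arcs with $\ord x=w$ have codimension $|w|$. Writing $x_i=t^{w_i}y_i$, we have $g(x)=t^{h_g(w)}(g_w(y)+t(\cdots))$. If $g$ is non-degenerate, Hensel's lemma shows that $Z_q(g)$ meets this stratum in codimension $|w|+\max(0,q-h_g(w))$, or not at all. Hence
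\begin{equation}\label{eq:cod}
\codim\bigl(Z_q(g)\cap O_v\bigr)\ge q-\psi_g(v).
\end{equation}

Suppose that $\psi_F=\psi_f$ and let $q=m+1$. Take an arc $\gamma\in Z_q(f)$ with $\ord x=v$ finite; such arcs are dense in $Z_q(f)$. Choose $w\le v$ with $h_F(w)-|w|=\psi_F(v)$. In $\Lambda_w\times S$, which contains $\gamma$, the condition $\ord F\ge q$ is given by $\max(0,q-h_F(w))$ equations. By \eqref{eq:cod}, near $\gamma$ their special fibre has codimension at least $q-h_F(w)$ in $\Lambda_w$. So they define a complete intersection that is flat over $S$ at $\gamma$. Thus $\gamma$ lies in the closure of the generic fibre, and $W$ lifts $m$-jets.

Conversely, suppose that $F$ is non-degenerate and that $W$ lifts all jets. Given $v$, put $q=h_f(v)$. Then $Z_q(f)\cap O_v$ contains $\Lambda_v\cap O_v$, which has codimension $|v|$. By flatness, $Z_q(F)\cap O_v$ has codimension at most $|v|$. Now \eqref{eq:cod} gives $\psi_F(v)\ge h_f(v)-|v|$. As $\psi_F$ is monotone, $\psi_F\ge\psi_f$.
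\end{proof}

\begin{example}
Let $f=x^4+y^4+xyz^2+z^5$ and $F=f+sz^4$. The exponents of $f$ are affinely independent, so $f$ is non-degenerate. We have $h_F(w)=4\min w_i$, and so $\psi_F(v)=\min v_i$. Also $h_f(w)-|w|\le\min w_i$: use the monomial $xyz^2$ if $w_3$ is minimal, and $x^4$ or $y^4$ otherwise. Hence $\psi_f=\psi_F$ and all jets lift.

However, $V$ is not log canonical, since its multiplicity exceeds $3$. The Milnor number is not constant either, since the projective tangent cone is singular for $s=0$ and smooth for general $s$.
\end{example}

\subsection{The second family: Fermat hypersurfaces}
For isolated hypersurface singularities, $W(S)_m$ itself is flat when $m<n$, by \cite[\S3.1]{Ley14}. From $m=n$ on this can fail at every level.

\begin{theorem}\label{th:fermat}
Let $n\ge2$, let $d$ be large enough, and let $g$ be a general form of degree $d$. For $F=x_1^d+\dots+x_n^d+sg$, the morphism $W(S)_m\to S$ is not flat for any $n\le m\le\infty$.
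\end{theorem}

\begin{remark}
This deformation is $\mu$-constant, and $g$ is integral over $(x_1^d,\dots,x_n^d)$. So the Pham--Brieskorn theorem in the arXiv text \cite{Ley14} has to be read for the reduced spaces. Its proof excludes irreducible components in the special fibre, but not embedded ones.
\end{remark}

\begin{proof}
Write $x_i(t)=\sum_k x_{i,k}t^k$, and give $x_{i,k}$ bidegree $(1,k)$ in $R=\KK[x_{i,k}]$. For a form $g$ of degree $d$, the coefficient $g^{(k)}$ of $t^k$ in $g(x(t))$ lies in $R_{d,k}$. Put $\omega=n(n+1)/2$ and consider
\[
\Theta_g:\ U=\bigoplus_{k=0}^{\omega}R_{n^2,\,\omega-k}\longrightarrow R_{d+n^2,\,\omega},\qquad
(a_k)\mapsto\sum a_kg^{(k)} .
\]
The dimension $N$ of $U$ does not depend on $d$. Take $d\ge(\omega+1)N$.

We first show that $\Theta_g$ is injective for general $g$. Fix $a\ne0$ in $U$ and choose $N$ general $\omega$-jets $j_1,\dots,j_N$, so that each vector $a(j_l)$ is nonzero. These jets define disjoint curvilinear subschemes of $\mathbb P^{n-1}$ of total length $(\omega+1)N\le d$. Such a scheme imposes independent conditions on forms of degree $d$, so the numbers $g^{(k)}(j_l)$ can be prescribed freely. The equation $\Theta_g(a)=0$ therefore imposes at least $N$ independent linear conditions on $g$. Since $\dim\mathbb P(U)=N-1$, the claim follows.

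Next we show that $\Theta_f$ is not injective for $f=\sum x_i^d$. The $n\times(n+1)$ matrix with entries
\[
(x_i^d)^{(k)}/x_{i,0}^{\,d-n}\in R_{n,k},\qquad 1\le i\le n,\quad 0\le k\le n,
\]
has rank $n$, because the series $x_i(t)^d$ can be arbitrary units. Let $a_k\in R_{n^2,\omega-k}$ be its signed maximal minors. Then $\sum_ka_k(x_i^d)^{(k)}=0$ for each $i$, so $\Theta_f(a)=0$. This nonzero relation involves only indices $k\le n$.

Now let $m\ge n$. Let $R'\subset R$ be generated by the $x_{i,k}$ with $k\le m$. Let $U'\subset U$ consist of the tuples with entries in $R'$ and with $a_k=0$ for $k>m$. The part of bidegree $(d+n^2,\omega)$ of the ring of $W(S)_m$ is the cokernel of
\[
\Theta_f+s\Theta_g:\ U'\otimes\KK[[s]]\longrightarrow R'_{d+n^2,\,\omega}\otimes\KK[[s]] .
\]
This map is injective, because some maximal minor is a polynomial in $s$ whose leading coefficient is a nonzero minor of $\Theta_g$. It is not injective modulo $s$. So its cokernel has $s$-torsion.
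\end{proof}

\begin{thebibliography}{dFEI08}
\bibitem[AC73]{AC73} N. A'Campo, \emph{Le nombre de Lefschetz d'une monodromie}, Indag. Math. 35 (1973).
\bibitem[BP10]{BP10} B. Berndtsson, M. P\u aun, \emph{Bergman kernels and subadjunction}, arXiv:1002.4145.
\bibitem[Bud03]{Bud03} N. Budur, \emph{On Hodge spectrum and multiplier ideals}, Math. Ann. 327 (2003).
\bibitem[Chi04]{Chi04} E. M. Chirka, \emph{On the extension of holomorphic motions}, Dokl. Akad. Nauk 397 (2004).
\bibitem[dFEI08]{dFEI08} T. de Fernex, L. Ein, S. Ishii, \emph{Divisorial valuations via arcs}, Publ. RIMS 44 (2008).
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV}, Publ. Math. IH\'ES 24 (1965), 28 (1966).
\bibitem[ELM04]{ELM04} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004).
\bibitem[FP24]{FP24} J. Fern\'andez de Bobadilla, T. Pe\l ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. 200 (2024).
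\bibitem[Gaf92]{Gaf92} T. Gaffney, \emph{Integral closure of modules and Whitney equisingularity}, Invent. Math. 107 (1992).
\bibitem[GK99]{GK99} T. Gaffney, S. Kleiman, \emph{Specialization of integral dependence for modules}, Invent. Math. 137 (1999).
\bibitem[Gre86]{Gre86} G.-M. Greuel, \emph{Constant Milnor number implies constant multiplicity for quasihomogeneous singularities}, Manuscripta Math. 56 (1986).
\bibitem[GZ15]{GZ15} Q. Guan, X. Zhou, \emph{A solution of an $L^2$ extension problem with an optimal estimate and applications}, Ann. of Math. 181 (2015).
\bibitem[Le73]{Le73} L\^e D. T., \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. 35 (1973).
\bibitem[LS73]{LS73} L\^e D. T., K. Saito, \emph{La constance du nombre de Milnor donne des bonnes stratifications}, C. R. Acad. Sci. Paris 277 (1973).
\bibitem[Ley14]{Ley14} M. Leyton-\'Alvarez, \emph{Familles d'espaces de $m$-jets et d'espaces d'arcs}, arXiv:1404.1414.
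\bibitem[Ley18]{Ley18} M. Leyton-\'Alvarez, \emph{Deforming spaces of $m$-jets of hypersurfaces singularities}, J. Algebra 508 (2018).
\bibitem[LMS22]{LMS22} M. Leyton-\'Alvarez, H. Mourtada, M. Spivakovsky, \emph{Newton non-degenerate $\mu$-constant deformations admit simultaneous embedded resolutions}, Compos. Math. 158 (2022).
\bibitem[Mus02]{Mus02} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15 (2002).
\bibitem[Nas95]{Nas95} J. F. Nash, \emph{Arc structure of singularities}, Duke Math. J. 81 (1995).
\bibitem[OT87]{OT87} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987).
\end{thebibliography}

\end{document}
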